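\documentclass[prd,superscriptaddress]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{An exact criterion for thermodynamic equilibrium on a braneworld with curvature corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the necessary and sufficient condition for a braneworld with induced gravity and a Gauss-Bonnet term to approach thermodynamic equilibrium. The expansion must end in a de Sitter phase whose temperature does not exceed the final enthalpy per unit entropy of the matter. A dark energy fluid is neither necessary nor sufficient. For ordinary matter the same condition secures the generalized second law at every epoch. The criterion holds in every theory whose horizon entropy is increasing and convex in the horizon radius. For an arbitrary horizon entropy, equilibrium of a universe containing dust still forces the scale factor to outgrow $t^{4/3}$, and this exponent is optimal.
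\end{abstract}
\maketitle

\section{Introduction}
The accelerated expansion revealed by distant supernovae \cite{riess} is usually ascribed to dark energy or to a change in the law of gravity. Thermodynamics may bear on the matter. Horizons have a temperature and an entropy \cite{gh}, and the gravitational field equations can be read as a Clausius relation \cite{jacobson}. In a Friedmann-Robertson-Walker (FRW) universe this relation holds at the apparent horizon \cite{caikim}, also in brane models \cite{swc}.

Radicella and Pav\'on \cite{rp10} proposed that the entropy $S$ of this horizon and its contents should behave like that of an ordinary isolated system. As a function of the scale factor it should not decrease, which is the generalized second law (GSL), and it should eventually be concave. In Ref.~\cite{rp11} they applied these requirements to a brane with induced gravity and a bulk Gauss-Bonnet term \cite{kmp}. From a late-time expansion they concluded that a fluid with $-1<w<0$ is needed for $S$ to tend to a finite maximum. They also noted that pure dust passes the test if the horizon exceeds the Compton wavelength of its particles. A similar late-time bound for the self-accelerating Dvali-Gabadadze-Porrati brane appears in Ref.~\cite{rp10}.

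Other work treats parts of the problem. Sheykhi and Wang \cite{sw} obtained the GSL on the Gauss-Bonnet brane by giving matter the temperature of the horizon. Krishna and Mathew \cite{km} studied entropy maximization in Lovelock gravity, neglecting the entropy of matter. Carroll and Chatwin-Davies \cite{ccd} proved that a generalized entropy which grows to a finite maximum on a Q-screen implies a de Sitter future, assuming the area law. Davies and Davis \cite{dd} showed that near de Sitter space radiation obeys the GSL while it is hotter than the event horizon. Recently Cruz {\it et al.} \cite{cruz} wrote the GSL for a general flat Friedmann equation and one fluid of constant $w$ at its own temperature, and drew asymptotic bounds on power-law entropies. To our knowledge, no necessary and sufficient condition for equilibrium has been given that includes the entropy of matter and controls the whole expansion.

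Here we give one. We say that a universe \emph{tends to equilibrium} if
\begin{equation}\label{E}
S'\ge0\ \text{ and }\ S''<0\ \text{ for all large }a,\qquad\text{and $S$ is bounded above},
\end{equation}
where a prime means $d/da$. We set $\hbar=c=k_B=1$.

Section \ref{brane} shows that the horizon entropy of the brane is a convex function of the radius, and uses this to settle the case of ordinary matter at all epochs. Section \ref{de} adds dark energy, including the Chaplygin gas. Section \ref{any} drops convexity and finds what equilibrium demands of any theory obeying the Clausius relation. Section \ref{concl} collects the conclusions.

\section{The brane with Gauss-Bonnet and induced gravity terms}\label{brane}
The action is \cite{kmp}
\begin{equation}
I=\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-{}^{(5)}g}\left({}^{(5)}R-2\Lambda_5+\alpha\mathcal{L}_{GB}\right)+\int d^4x\sqrt{-{}^{(4)}g}\left(\frac{R}{2\kappa_4^2}-\lambda+\mathcal{L}_m\right),
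\end{equation}
with $\kappa_n^2=8\pi G_n$ and crossover scale $r_c=\kappa_5^2/2\kappa_4^2$. We take $\alpha>0$, $-3/(4\alpha)\le\Lambda_5\le0$ and tension $\lambda\ge0$. As in Ref.~\cite{rp11}, the bulk contains no black hole.

\subsection{Cosmological equations}
Let $X=H^2+k/a^2$, with any curvature index $k$. The apparent horizon has radius $r=X^{-1/2}$. Define
\begin{equation}
\beta=\sqrt{1+\tfrac43\alpha\Lambda_5},\qquad \mu^2=-\Phi_0=\frac{1-\beta}{4\alpha},\qquad u=\sqrt{X+\mu^2}.
\end{equation}
The square root of Eq.~(13) of Ref.~\cite{kmp} is the Friedmann equation
\begin{equation}\label{fr}
F(X)\equiv X+\frac{\epsilon}{r_c}\,g(X)=\frac{\kappa_4^2}{3}(\rho+\lambda),\qquad g=\beta u+\frac{8\alpha}{3}u^3 .
\end{equation}
The sign $\epsilon=+1$ gives the normal branch studied in Ref.~\cite{rp11} (where $\Phi_0/2$ under the root should read $\Phi_0$). The sign $\epsilon=-1$ gives the self-accelerating branch. We consider smooth solutions with $\dot a>0$ and $X>0$ on an interval $a_i<a<\infty$.

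The total matter has $\rho>0$ and $\rho+p>0$, any vacuum energy being counted in $\lambda$. Its enthalpy per comoving volume is $h=a^3(\rho+p)$, and its adiabatic sound speed is given by $c_s^2=p'/\rho'$. Energy conservation reads
\begin{equation}\label{cons}
a\rho'=-3(\rho+p),\qquad ah'=-3c_s^2h .
\end{equation}
Thus $\rho$ decreases to a limit $\rho_\infty\ge0$, and we put $\lambda_*=\lambda+\rho_\infty$. In a mixture of separately conserved fluids, $c_s^2$ is the mean of the individual values weighted by $\rho_j+p_j$.

Since $F_XX'=\kappa_4^2\rho'/3<0$, the derivative $F_X$ keeps its sign along a solution. We take $F_X>0$, so that the effective Newton constant $G_4/F_X$ is positive. This is automatic on the normal branch, and the other sign is treated at the end of Sec.~\ref{ord}. Then $r$ increases to a limit $r_\infty\le\infty$. If the limit is finite, $H\to H_\infty=1/r_\infty$ and the future is de Sitter.

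On the self-accelerating branch $F<0$ for small $X>0$, so $r_\infty$ is always finite. On the normal branch $F$ is increasing, and $r_\infty$ is finite exactly when
\begin{equation}\label{crit}
\lambda_*>\lambda_c\equiv\frac{3g(0)}{\kappa_4^2r_c}.
\end{equation}
At the critical value $\lambda_*=\lambda_c$ one has $r_\infty=\infty$. Below it there is no solution of the kind considered.

\subsection{Entropy of the apparent horizon}\label{hor}
Write $S_r$ and $S_{rr}$ for the derivatives of the horizon entropy $S_A$ with respect to $r$. The first law gives \cite{swc}
\begin{equation}\label{Sr}
S_r=\frac{2\pi r}{G_4}+\epsilon\,\frac{2\pi}{G_5}\,\frac{r^2+4\alpha(2-\Phi_0r^2)}{\sqrt{1-\Phi_0r^2}}=\frac{2\pi r}{G_4}F_X .
\end{equation}
For $\epsilon=+1$ this is the entropy used in Ref.~\cite{rp11}. For $\epsilon=-1$ the bulk term changes sign along with that in Eq.~(\ref{fr}). Equations (\ref{fr}), (\ref{cons}) and (\ref{Sr}) yield
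\begin{equation}\label{cl}
S_A'=\frac{8\pi^2r^4(\rho+p)}{a}=8\pi^2hx^4,\qquad x\equiv\frac ra .
\end{equation}
This is the Clausius relation for the heat $4\pi r^3(\rho+p)\,da/a$ at the temperature $1/(2\pi r)$. No gravitational coupling appears in it.

Differentiating Eq.~(\ref{Sr}) and using $g_X=\beta/(2u)+4\alpha u$, we get
\begin{equation}
S_{rr}=\frac{2\pi}{G_4}\left(F_X-2XF_{XX}\right)=\frac{2\pi}{G_4}\left(1+\frac{\epsilon J}{r_c}\right),\qquad
J=\beta\,\frac{u^2+X}{2u^3}+\frac{4\alpha\mu^2}{u}.
\end{equation}
As $J\ge0$, this is positive on the normal branch. For the other branch we use $X\le u^2$ and $4\mu^2X\le(X+\mu^2)^2=u^4$, which give
\begin{equation}
XJ\le\beta u+\alpha u^3<g .
\end{equation}
Because $\rho+\lambda>0$, Eq.~(\ref{fr}) with $\epsilon=-1$ requires $g<r_cX$. Hence $J<r_c$, and $S_{rr}>0$ again. So on both branches, over the whole range of radii swept by a solution,
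\begin{equation}\label{convex}
S_r>0,\qquad S_{rr}\ge0 .
\end{equation}
The general criterion below uses only Eqs.~(\ref{cons}), (\ref{cl}) and (\ref{convex}). The last of these also holds for the area law, for $S_A\propto r^b$ with $b\ge1$ (which includes Barrow's entropy), and for the Kaniadakis form $\sinh(Kr^2)$.

\subsection{Entropy of matter fields}
Following Ref.~\cite{rp11}, we assign to matter of entropy density $s$ the entropy
\begin{equation}\label{SM}
S_M=\frac{4\pi}{3}r^3s=\frac{4\pi}{3}\sigma x^3,\qquad \sigma=a^3s>0,
\end{equation}
and put $S=S_A+S_M$. For a fluid of constant $w_j\neq0$ one has $s_j=(\rho_j+p_j)/T_j$ with $T_j\propto a^{-3w_j}$. For dust, $s_j$ is proportional to the number density. In both cases the flow is adiabatic, and we take $\sigma$ constant until Sec.~\ref{any}. No relation is assumed between the temperatures of matter and horizon.

It is convenient to use $y=1/x=\sqrt{\dot a^2+k}$. Since $y'=\ddot a/y$, the expansion accelerates exactly when $y'>0$. Equations (\ref{cl}) and (\ref{SM}) combine into
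\begin{equation}\label{S1}
S'=4\pi x^4B,\qquad B=2\pi h-\sigma y' .
\end{equation}
For $k=0$ and a single fluid this is the balance written in Ref.~\cite{cruz}.

To find the evolution of $y'$, define
\begin{equation}\label{eta}
\eta=\frac{ar'}{r}=\frac{8\pi^2r^3(\rho+p)}{S_r}>0,\qquad \nu=\frac{rS_{rr}}{S_r}\ge0 .
\end{equation}
Then $y'=(1-\eta)/r$. The logarithmic derivative of Eq.~(\ref{eta}) is $a\eta'/\eta=(3-\nu)\eta-3(1+c_s^2)$. Inserting this in $ary''=-a\eta'-\eta(1-\eta)$, we obtain
\begin{equation}\label{y2}
ay''=\frac{\eta}{r}\left[\,2(1-\eta)+3c_s^2+\nu\eta\,\right].
\end{equation}
Finally, since $ax'/x=\eta-1$, the derivative of Eq.~(\ref{S1}) is
\begin{equation}\label{S2}
\frac{aS''}{4\pi x^4}=-4(1-\eta)B-6\pi c_s^2h-\sigma ay'' .
\end{equation}
All these relations are exact.

The boundedness of $S$ can be decided at once. If $r_\infty=\infty$, convexity gives $S_A(r)\ge S_A(r_1)+S_r(r_1)(r-r_1)\to\infty$ for any radius $r_1$ on the solution. If $r_\infty<\infty$, then $S_M\to0$, and $S_A'\le-(8\pi^2/3)r_\infty^4\rho'$ is integrable up to $a=\infty$. Therefore
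\begin{equation}\label{bdd}
S\ \text{is bounded above}\iff r_\infty<\infty .
\end{equation}
When $r_\infty$ is finite and $h$ has a limit $h_\infty\in[0,\infty]$, we define
\begin{equation}
\Theta=\frac{2\pi r_\infty h_\infty}{\sigma}=\frac{1}{T_{dS}}\lim_{a\to\infty}\frac{\rho+p}{s},\qquad T_{dS}=\frac{H_\infty}{2\pi}.
\end{equation}

\subsection{Ordinary matter}\label{ord}
We call matter ordinary if $c_s^2\ge0$. Any mixture of fluids with constant $w_j\ge0$ qualifies. Then $h$ does not increase, so $h_\infty$ exists. Let $r_\infty$ be finite.

Wherever $y'>0$ we have $\eta<1$, so the bracket in Eq.~(\ref{y2}) is positive and $y''>0$. Once positive, $y'$ therefore keeps growing and cannot return to zero. It must be positive somewhere, because $y\ge a/r_\infty\to\infty$. So there is a single accelerated era $a>a_*$, with $a_*\ge a_i$, and it never ends. In it $y'$ is increasing, and its limit equals $\lim y/a=1/r_\infty$.

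For $a\le a_*$ we have $y'\le0$, hence $B>0$. For $a>a_*$ the function $B$ decreases strictly, and
\begin{equation}
\lim_{a\to\infty}B=2\pi h_\infty-\frac{\sigma}{r_\infty}=\frac{\sigma}{r_\infty}(\Theta-1).
\end{equation}
If $\Theta\ge1$, it follows that $B>0$ at every epoch. For $a>a_*$ the first and third terms of Eq.~(\ref{S2}) are then negative and the second is not positive, so $S''<0$. If $\Theta<1$, then $B$ changes sign at most once and ends up negative. With Eq.~(\ref{bdd}), this proves the following.

\medskip\noindent{\bf Result 1.} {\it Let the horizon entropy obey Eqs.~(\ref{cl}) and (\ref{convex}), and let the matter be adiabatic with $c_s^2\ge0$. For any $k$, the universe tends to equilibrium if and only if $r_\infty<\infty$ and $\Theta\ge1$. In that case $S'>0$ at every epoch, and $S''<0$ throughout the accelerated era, which is unique and everlasting. If $r_\infty<\infty$ and $\Theta<1$, the GSL fails at all late times.}\medskip

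For dust and radiation, with $a=1$ today, the condition $\Theta\ge1$ is
\begin{equation}\label{thr}
\frac{H_\infty}{2\pi}\le\frac{\rho_{m0}}{s_0},
\end{equation}
where $s_0$ is the total entropy density. Taking $\rho_{m0}\approx1.5\ \mathrm{keV\,cm^{-3}}$, the photon and neutrino value $s_0\approx2.9\times10^3\ \mathrm{cm^{-3}}$, and $H_\infty\sim10^{-33}$ eV, one finds $\Theta\sim10^{33}$.

Thus no dark energy fluid is needed. Dust contributes to $\rho+p$ as well as to $s$, so the horizon gains entropy at the same order, $a^{-4}$, at which dust and radiation lose it. Even vacuum energy can be dispensed with. For $\epsilon=-1$, $\Lambda_5=\lambda=\rho_\infty=0$ and $\alpha<3r_c^2/32$, Eq.~(\ref{fr}) has the self-accelerating solution \cite{brown} with $F_X>0$ and
\begin{equation}
r_\infty=\tfrac12\left(r_c+\sqrt{r_c^2-32\alpha/3}\,\right),
\end{equation}
which tends to equilibrium whenever Eq.~(\ref{thr}) holds.

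Two earlier observations are limiting cases. For pure dust of particle mass $m$, with unit entropy per particle, Eq.~(\ref{thr}) reads $2\pi mr_\infty\ge1$. This is the Compton bound of Ref.~\cite{rp11}, with a factor $2\pi$ restored. For pure radiation $\Theta=0$, and the GSL fails once the temperature falls to about $T_{dS}$, in line with Ref.~\cite{dd}.

Convexity cannot be dropped from Result 1. Take $S_A\propto r^b$ with $0<b<1$, and a flat universe with dust and vacuum energy $\lambda>0$. The Clausius relation integrates to $r^{b-4}\propto\rho+\lambda$. As $a\to0$ we have $r\to0$ and $\eta\to3/(4-b)<1$. Hence $y'\to+\infty$, and the GSL is violated at early times however large $\Theta$ is.

It remains to consider $F_X<0$, which can occur only for $\epsilon=-1$. Let $k\le0$, and let the matter be regular for all $a>0$, with $\rho\to\infty$ as $a\to0$. Going back in time, $X$ decreases and $F$ increases, while $0<F<X$. So $\rho$ stays bounded, and the solution begins at some $a_i>0$ where $F_X\to0^-$ at finite $r$. There $\eta\to-\infty$, so $y'\to+\infty$ and $B\to-\infty$. These solutions violate the GSL near their beginning.

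\section{Dark energy components}\label{de}

\subsection{Fluids of negative pressure}
Suppose now that $c_s^2\ge-1$ and $h\to\infty$. This covers every mixture of fluids with constant $w_j>-1$ in which some $w_j$ is negative. Let $r_\infty$ be finite, so that $\Theta=\infty$.

By Eq.~(\ref{cons}), $\rho+p$ does not increase and $\int^\infty(\rho+p)\,da/a$ converges. Hence $\rho+p\to0$. Since $S_r\ge S_r(r_1)>0$ for $r\ge r_1$, Eq.~(\ref{eta}) gives $\eta\to0$. Then $y'\to1/r_\infty$ and $B\to+\infty$, so $S'>0$ at late times. Once $\eta<1$, Eq.~(\ref{y2}) gives $ay''\ge-3\eta/r$, and Eq.~(\ref{S2}) yields
\begin{equation}
\frac{aS''}{4\pi x^4}\le-2\pi h(1-4\eta)+\frac{\sigma}{r}\left[4(1-\eta)^2+3\eta\right]\longrightarrow-\infty .
\end{equation}
Combining this with Eqs.~(\ref{crit}) and (\ref{bdd}) and Result 1, we have the full criterion.

\medskip\noindent{\bf Result 2.} {\it Let the horizon entropy obey Eqs.~(\ref{cl}) and (\ref{convex}). Let the matter be adiabatic, with either $c_s^2\ge0$, or $c_s^2\ge-1$ and $h\to\infty$. Then the universe tends to equilibrium if and only if $r_\infty<\infty$ and $\Theta\ge1$. On the self-accelerating brane with $F_X>0$ the condition is $\Theta\ge1$. On the normal branch it is $\lambda_*>\lambda_c$ together with $\Theta\ge1$.}\medskip

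Every finite mixture of fluids with constant $w_j>-1$ belongs to one of the two classes.

\subsection{The critical brane}
The late-time expansion of Ref.~\cite{rp11} presupposes a positive effective cosmological constant, and so omits the case $\epsilon=+1$, $\lambda_*=\lambda_c$. Here $S$ is unbounded for any matter, so dark energy is not sufficient for equilibrium. It need not even make $S$ concave.

Let $c_s^2\to w$ with $-1<w<0$. Then $h\to\infty$, and l'H\^opital's rule gives $(\rho+p)/(\rho-\rho_\infty)\to1+w$. Near $X=0$, $F(X)-F(0)$ behaves as a multiple of $X^n$, with $n=1$ for $\Lambda_5<0$ and $n=1/2$ for $\Lambda_5=0$. The explicit form of $F$ gives $\nu\to3-2n$ and
\begin{equation}
\eta=\frac32\,\frac{\rho+p}{\rho-\rho_\infty}\,\frac{F(X)-F(0)}{XF_X}\longrightarrow\frac{3(1+w)}{2n}.
\end{equation}
Thus $y'$ and $ay''$ are $O(1/r)$ and tend to zero. The GSL holds at late times, and Eq.~(\ref{S2}) becomes
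\begin{equation}
\frac{aS''}{8\pi^2hx^4}\longrightarrow\frac{6(1+w)}{n}-4-3w=
\begin{cases}2+3w,&\Lambda_5<0,\\ 8+9w,&\Lambda_5=0.\end{cases}
\end{equation}
With an anti-de Sitter bulk, $S$ is eventually concave for $w<-2/3$ and convex for $w>-2/3$, as in Einstein gravity \cite{rp10}. With a Minkowski bulk the threshold moves to $-8/9$.

\subsection{Chaplygin gas}
The example of Ref.~\cite{rp11} is a Minkowski bulk with dust and a generalized Chaplygin gas \cite{bento}, $p_{ch}=-A\rho_{ch}^{-\tilde\alpha}$. Let $\tilde\alpha>-1$ and $0<A_s<1$, where $A_s=A\rho_{ch0}^{-1-\tilde\alpha}$. With $D=A_s+(1-A_s)a^{-3(1+\tilde\alpha)}$, one has
\begin{equation}
\rho_{ch}=\rho_{ch0}D^{\frac{1}{1+\tilde\alpha}},\qquad
h_{ch}=\rho_{ch0}(1-A_s)\,a^{-3\tilde\alpha}D^{-\frac{\tilde\alpha}{1+\tilde\alpha}},\qquad
c_{s,ch}^2=\frac{\tilde\alpha A_s}{D}.
\end{equation}
We treat the gas as adiabatic, so that any entropy it has adds a constant to $\sigma$. (Ref.~\cite{rp11} instead extends to it the temperature law of a fluid with constant $w$.) Radiation may be included as well. Since $\rho_\infty>0$ and $\lambda_c=0$, the radius $r_\infty$ is finite on both branches.

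For $-1<\tilde\alpha<0$ we have $c_s^2\ge-1$ and $h\to\infty$, so equilibrium is always approached. For $\tilde\alpha\ge0$ Result 1 applies, with $h_\infty=\rho_{m0}$ if $\tilde\alpha>0$ and $h_\infty=\rho_{m0}+(1-A_s)\rho_{ch0}$ if $\tilde\alpha=0$. Equilibrium is then equivalent to $H_\infty\le2\pi h_\infty/\sigma$, and this inequality gives the GSL at all epochs. The two best fits examined in Ref.~\cite{rp11}, $\tilde\alpha=-0.98$ and $\tilde\alpha=0.99$, are one point from each range.

\section{Arbitrary horizon entropy}\label{any}
We now keep only the Clausius relation (\ref{cl}) and the matter entropy (\ref{SM}). No assumption is made on the shape of $S_A(r)$. We also allow dissipation, $\sigma'\ge0$. We require $h\ge h_*>0$. This holds with $h_*=a^3\rho_m$ if there is conserved dust and the remaining matter has non-negative $\rho+p$.

\subsection{Growth of the scale factor}
Suppose that the universe tends to equilibrium. Then $S'$ is eventually non-negative, decreasing and integrable, so $S'\to0$. Fix $\delta>0$, and go to values of $a$ so large that $S'\le4\pi^2h_*\delta^4$. Wherever $x\ge\delta$, we then have
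\begin{equation}
S_M'=S'-8\pi^2hx^4\le-4\pi^2h_*\delta^4 .
\end{equation}
This cannot hold forever, because $S_M>0$, so $x$ drops below $\delta$. As $\sigma'\ge0$, the same inequality gives $x'<0$ at $x=\delta$, so $x$ cannot return. Hence $x\to0$, that is, $\dot a\to\infty$.

Next, $S_A\le S$ is bounded above, so Eq.~(\ref{cl}) shows that
\begin{equation}\label{Q}
Q(a)\equiv\int_a^\infty x^4\,d\tilde a\le\frac{S_A(\infty)-S_A(a)}{8\pi^2h_*}<\infty .
\end{equation}
For large $a$ we have $1/\dot a=x/\sqrt{1-kx^2}\le2x$. For $a>a_1$ with $a_1$ large, H\"older's inequality gives
\begin{equation}
t(a)-t(a_1)\le2\int_{a_1}^ax\,d\tilde a\le2\,Q(a_1)^{1/4}a^{3/4}.
\end{equation}
Thus $\limsup t/a^{3/4}\le2Q(a_1)^{1/4}$. Letting $a_1\to\infty$, we find $a/t^{4/3}\to\infty$.

A second use of H\"older's inequality gives
\begin{equation}\label{hold}
\int_a^\infty\frac{x}{\tilde a}\,d\tilde a\le Q(a)^{1/4}\left(3a^{-1/3}\right)^{3/4}.
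\end{equation}
So the future conformal time is finite, and there is an event horizon at proper distance $R_E=a\int_t^\infty d\tilde t/a(\tilde t)$. For $k\le0$ we have $1/\dot a\le x$ at all times, and Eqs.~(\ref{Q}) and (\ref{hold}) imply
\begin{equation}\label{bek}
S_A(\infty)-S_A(a)\ge\frac{8\pi^2}{27}\,\frac{h_*}{a^3}\,R_E^4 .
\end{equation}
For $k=0$ and $h_*=a^3\rho_m$ the right side is $(2\pi/9)M_ER_E$, where $M_E$ is the dust mass inside the event horizon. This is one ninth of Bekenstein's expression $2\pi MR$ \cite{bekenstein}, here appearing as a lower bound on the entropy still to be gained.

\subsection{Adiabatic matter}
More can be said if $\sigma$ is constant. In that case $x'/x=S_M'/3S_M$, and differentiating Eq.~(\ref{cl}) gives
\begin{equation}
S_M''+\frac{4S_A'}{3S_M}\,S_M'=S''+\frac{3c_s^2}{a}\,S_A' .
\end{equation}
If $c_s^2\le0$, as for dust, the right side is negative wherever $S$ is strictly concave. Multiplying by the positive integrating factor shows that $S_M'$, once negative, then stays negative. It is negative at arbitrarily large $a$ because $x\to0$. Since $S_M'=-4\pi\sigma x^4y'$, we conclude that $\ddot a>0$ at all late times.

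There is also an upper bound. By Eq.~(\ref{S1}) the GSL is the inequality $y'\le2\pi h/\sigma$. If $h\to h_\infty<\infty$, integration gives $\limsup y/a\le2\pi h_\infty/\sigma$. The same bound holds for $H$, because $H^2=(y^2-k)/a^2$.

\medskip\noindent{\bf Result 3.} {\it In any theory obeying Eq.~(\ref{cl}), for any $k$, let $h\ge h_*>0$ and $\sigma'\ge0$. If the universe tends to equilibrium, then $\dot a\to\infty$, $a/t^{4/3}\to\infty$, and an event horizon exists. For $k\le0$ it satisfies Eq.~(\ref{bek}). If $\sigma$ is constant, then in addition $\ddot a>0$ at all late times when $c_s^2\le0$, and $\limsup H\le2\pi h_\infty/\sigma$ when $h_\infty$ exists and is finite.}\medskip

None of the constants can be improved. The bound on $H$ is attained by the solutions of Result 1 with $\Theta=1$. For the others, take a flat universe of adiabatic dust with $F\propto X^{3n/2}$ and $n>4/3$, so that $a\propto t^n$. Its horizon entropy is $S_A=C_0-C_1r^{4-3n}$ with $C_1>0$. One finds $S_A'\propto a^{4/n-4}$, which dominates $S_M'\propto-a^{3/n-4}$, and likewise for the second derivatives. So conditions (\ref{E}) hold for every $n>4/3$, and the exponent $4/3$ is optimal. For $n=3/2$ we have $x\propto a^{-1/3}$, and Eqs.~(\ref{Q}), (\ref{hold}) and (\ref{bek}) are equalities.

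These universes reach equilibrium with $H\to0$. The de Sitter future found for the area law in Ref.~\cite{ccd}, and for convex entropies in Eq.~(\ref{bdd}), therefore does not extend to all horizon entropies.

\section{Conclusions}\label{concl}
A brane with induced gravity and a Gauss-Bonnet term tends to equilibrium exactly when it has a de Sitter future with $T_{dS}\le\lim(\rho+p)/s$. This holds on both branches with positive effective Newton constant, for any spatial curvature, for any mixture of fluids with constant $w>-1$, and for the Chaplygin gas. It replaces the requirement of a dark energy fluid in Ref.~\cite{rp11}. Dust and radiation can reach equilibrium unaided, while no fluid can do so on the critical brane.

The reason is that the horizon entropy is convex in the radius, and the criterion carries over to every theory with an increasing convex entropy. For ordinary matter, convexity makes a single late-time inequality equivalent to the GSL over the entire expansion.

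The wider proposal of Ref.~\cite{rp10}, that equilibrium calls for acceleration, survives in a precise form. In any theory obeying the Clausius relation, a universe of adiabatic dust and radiation can tend to equilibrium only if
\begin{equation}
t^{4/3}\ll a(t)\le\exp\left[\left(2\pi\rho_{m0}/s_0+o(1)\right)t\right],
\end{equation}
and both ends of this range are sharp.

Like Ref.~\cite{rp11}, we have worked with the homogeneous background and with the coarse-grained entropy (\ref{SM}), which we keep even after thermal wavelengths exceed the horizon. Perturbative stability, in particular of the self-accelerating branch, is a separate question.

\begin{thebibliography}{99}
\bibitem{riess} A. G. Riess {\it et al.}, Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter {\it et al.}, Astrophys. J. {\bf 517}, 565 (1999).
\bibitem{gh} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2738 (1977).
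\bibitem{jacobson} T. Jacobson, Phys. Rev. Lett. {\bf 75}, 1260 (1995).
\bibitem{caikim} R.-G. Cai and S. P. Kim, JHEP {\bf 02}, 050 (2005).
\bibitem{swc} A. Sheykhi, B. Wang and R.-G. Cai, arXiv:hep-th/0701261; arXiv:hep-th/0701198.
\bibitem{rp10} N. Radicella and D. Pav\'on, ``A thermodynamic motivation for dark energy,'' arXiv:1012.0474.
\bibitem{rp11} N. Radicella and D. Pav\'on, ``Thermodynamical analysis on a braneworld scenario with curvature corrections,'' arXiv:1109.3287.
\bibitem{kmp} G. Kofinas, R. Maartens and E. Papantonopoulos, ``Brane cosmology with curvature corrections,'' arXiv:hep-th/0307138.
\bibitem{sw} A. Sheykhi and B. Wang, ``Generalized second law of thermodynamics in Gauss-Bonnet braneworld,'' arXiv:0811.4478.
\bibitem{km} P. B. Krishna and T. K. Mathew, ``Entropy maximization in the emergent gravity paradigm,'' arXiv:1805.01705.
\bibitem{ccd} S. M. Carroll and A. Chatwin-Davies, ``Cosmic equilibration: a holographic no-hair theorem from the generalized second law,'' arXiv:1703.09241.
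\bibitem{dd} P. C. W. Davies and T. M. Davis, Found. Phys. {\bf 32}, 1877 (2002); see also T. M. Davis, P. C. W. Davies and C. H. Lineweaver, arXiv:astro-ph/0305121.
\bibitem{cruz} M. H. Cruz, M. Cruz, J. Saavedra and E. N. Saridakis, ``The generalized second law as a thermodynamic selection criterion for dynamical dark energy,'' arXiv:2608.10495.
\bibitem{brown} R. A. Brown, R. Maartens, E. Papantonopoulos and V. Zamarias, JCAP {\bf 11}, 008 (2005).
\bibitem{bento} M. C. Bento, O. Bertolami and A. A. Sen, Phys. Rev. D {\bf 66}, 043507 (2002).
\bibitem{bekenstein} J. D. Bekenstein, Phys. Rev. D {\bf 23}, 287 (1981).
\end{thebibliography}

\end{document}
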